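\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,a4wide,hyperref}

\newtheorem{neu}{}[section]
\newtheorem{Prop}[neu]{Proposition}
\newtheorem{Lemma}[neu]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmAA}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{Def}[neu]{Definition}
\newtheorem{Rmk}[neu]{Remark}
\newtheorem*{Rmk*}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\om}{\omega}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Mas}{\mu_{\mathrm{Maslov}}}
\numberwithin{equation}{section}

\begin{document}
\title{Reeb chords in pre-quantization spaces by a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
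\keywords{Reeb chords, pre-quantization spaces, Bohr-Sommerfeld Legendrians}
\subjclass[2020]{53D12, 53D10, 53D40}

\begin{abstract}
We give an elementary proof of the estimate of Albers and Frauenfelder for the number of short Reeb chords of a Bohr-Sommerfeld Legendrian, with a better constant. Floer homology for negative line bundles is replaced by the fact that a compact 1-manifold has an even number of boundary points. We also derive the refined form of their theorem from the ordinary Floer homology of the base.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $(M^{2n},\om)$ be a closed connected symplectic manifold with integral class $[\om]$. We fix a closed Lagrangian submanifold $L$ such that $\om$ and the Maslov class vanish on $\pi_2(M,L)$. Our conventions are those of Albers-Frauenfelder \cite{AF}. In particular $S^1=\R/\Z$, and the flow $\phi_H^t$ is generated by the vector field with $\om(X_H,\cdot)=dH$.

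\begin{Def}
A \emph{Bohr-Sommerfeld pair of power} $N\in\N$ is a Hermitian line bundle $E\to M$ together with a connection form $\alpha$ whose curvature is $N\om$ and whose holonomy along every loop in $L$ is $0$ or $\frac12$.
\end{Def}

Parallel transport of two antipodal points lifts $L$ to a Legendrian double cover $\widetilde\L$ in the unit circle bundle $\widetilde\Sigma$ of $E$. Let $(\Sigma,\L)$ be the quotient of $(\widetilde\Sigma,\widetilde\L)$ by the half turn of the fibers. For a positive function $H\in C^\infty(M)$ the form $\frac1{NH}\alpha$ descends to a contact form $\alpha_H$ on $\Sigma$. We write $\mathcal R^1_\L(H)$ for the set of its Reeb chords from $\L$ to $\L$ of period less than $1$. We write $\P_L(H)$ for the set of contractible Hamiltonian chords of period $1$, and $\A_H$ for the action; see Section \ref{sec:chords}.

The main theorem of \cite{AF}, Theorem A there, concerns generic $H$ and $\dim M\geq4$. It asserts that $\#\mathcal R^1_\L(H+c)\geq\frac12\#\P_L(H)$ as soon as $N$ and $c$ exceed constants determined by the actions and Maslov indices of the chords in $\P_L(H)$. The proof constructs a Floer homology on the non-compact total space of $E$, and we know of no other proof. Recent work on Legendrians in pre-quantization spaces by Bae-Kang-Kim \cite{BKK}, Shelukhin \cite{She}, and Liu-Xie \cite{LX} treats other questions, for monotone bases.

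We call $H\in C^\infty(M)$ \emph{simple} if the chords in $\P_L(H)$ are nondegenerate and have pairwise different actions. Then $\P_L(H)$ is finite, and we set
\begin{align*}
\delta(H)&:=\min\big(\{1\}\cup\{|\A_H(x)-\A_H(y)| : x\neq y\in\P_L(H)\}\big),\\
C(H)&:=1+\max\big(\{0\}\cup\{\A_H(x) : x\in\P_L(H)\}\big).
\end{align*}

\begin{ThmA}
If $\dim M\geq4$, the simple functions form an open and dense subset of $C^\infty(M)$. Let $H$ be simple. For every Bohr-Sommerfeld pair of power $N>1/\delta(H)$ and every $c\geq C(H)$ with $H+c>0$ we have
\begin{equation}\label{eqn:main}
\#\mathcal R^1_\L(H+c)\;\geq\;\big(\lceil N\delta(H)\rceil-1\big)\,\#\P_L(H)\;\geq\;\#\P_L(H).
\end{equation}
\end{ThmA}

\begin{Rmk*}$ $
\begin{itemize}
\item This contains \cite[Theorem A]{AF}. The factor $\frac12$ has disappeared, the bound grows linearly in $N$, and the constants depend on the action values alone. The condition $H+c>0$ only says that $\alpha_{H+c}$ is defined; it is required in \cite{AF} as well.
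\item The proof uses no holomorphic curves and no Maslov index. It also locates the actions and periods of the chords, see Remark \ref{rmk:period}.
\item For the corollary $\#\mathcal R^1_\L(H+c)\geq\sum_i b_i(L;\Z/2)$ one combines \eqref{eqn:main} with Floer's theorem \cite{Fl1}, as in \cite{AF}.
\end{itemize}
\end{Rmk*}

Here is the idea. A Hamiltonian chord lifts to a Reeb chord when its action lies in $\frac1{2N}\Z$; such chords are called \emph{$N$-quantized}. This observation is due to Albers and Frauenfelder. Now let the period vary in $[0,1]$. After a perturbation the chords form a compact 1-manifold. The arc starting at a chord of period $1$ ends either at another chord of period $1$ or at period $0$. In both cases the action has changed by at least $\delta(H)$ along the way, so it has passed through $\frac1{2N}\Z$.

This is the classical continuation principle of degree theory \cite{LS,GP}. For families of chords on energy hypersurfaces, a related continuation result was proved with Floer's methods by Belbruno-Frauenfelder-van Koert \cite{BFK}.

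There is also a refined form of the estimate, \cite[Theorem 5.21]{AF}. It specifies the generic set and the thresholds in terms of notions which we recall in Section \ref{sec:refined}: non-resonant and huge functions, the wiggliness $\mathcal W(H)$, and the magnitude $\mathfrak m(H,N)$. Let $a_{\min}$ and $a_{\max}$ be the smallest and the largest action on $\P_L(H)$.

\begin{ThmAA}
Let $L$ be connected, $H$ non-resonant and huge, and $N\geq\mathcal W(H)$. Then at least $\lceil\frac12\#\P_L(H)\rceil$ chords of $H$ are $N$-quantized, have period in $(1/\mathfrak m(H,N),1)$, and have action in $(a_{\min},0)$. Moreover, $0\leq a_{\max}+\max H$.
\end{ThmAA}

The action interval is thus contained in the interval $[a_{\min}-\|H\|,a_{\max}+\max H]$ of \cite{AF}. The hypotheses of Theorem A$'$ allow many chords to share one action value, and a count modulo 2 cannot detect that. For this statement only, we replace parity by ranks in the classical Floer homology of $(M,L)$. No analysis on $E$ is needed here either. The principle that Floer homology changes only when a chord is passed is well known, see Cieliebak \cite{Cie}; in the language of barcodes see Polterovich-Shelukhin \cite{PS} and Dimitroglou Rizell-Sullivan \cite{DRS}.

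\subsubsection*{Organization of the article}
Section \ref{sec:chords} relates quantized chords to Reeb chords. The estimate \eqref{eqn:main} is proved in Section \ref{sec:parity} and the genericity assertion in Appendix \ref{app:generic}. Together these form the complete proof of Theorem A. Section \ref{sec:refined} contains the proof of Theorem A$'$ and is not used elsewhere.

\section{Hamiltonian chords and Reeb chords}\label{sec:chords}

\subsection{The action}
A path $x:[0,1]\to M$ with ends on $L$ is \emph{contractible} if there is a map $\bar x$ from the upper half disk $\D^2_+$ to $M$ which sends the diameter to $L$ and satisfies $\bar x(e^{\pi it})=x(t)$. For $K\in C^\infty([0,1]\times M)$ its action is
\[
\A_K(x):=-\int_{\D^2_+}\bar x^*\om-\int_0^1K(t,x(t))\,dt .
\]
This does not depend on $\bar x$, since $\om$ vanishes on $\pi_2(M,L)$. The critical points of $\A_K$ are the contractible flow lines of $X_K$ with ends on $L$. They form the set $\P_L(K)$. A chord $x\in\P_L(K)$ is \emph{nondegenerate} if $\phi^1_K|_L$ is transverse to $L$ at $x(0)$.

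\begin{Lemma}\label{lemma:continuity}
Among paths with ends on $L$, contractibility is a $C^1$-open and closed condition, and $\A_K(x)$ is continuous in $(K,x)$.

Let $I\subset\R$ be a closed interval, possibly unbounded, whose ends are not critical values of $\A_K$. Assume that the chords with action in $I$ are nondegenerate. Then they are finite in number, and for $K'$ near $K$ the chords of $K'$ with action in $I$ are exactly their nondegenerate continuations.
\end{Lemma}

\begin{proof}
Choose a metric for which $L$ is totally geodesic. The short geodesics between two $C^1$-close paths sweep out a strip of small area with sides on $L$. This gives the first assertion. The second follows from the first, the compactness of $L$, and the implicit function theorem.
\end{proof}

Let $H$ be autonomous. A \emph{chord of period} $\tau\geq0$ is a pair $(q,\tau)$ with $q\in L$ such that $x(t)=\phi_H^{\tau t}(q)$ belongs to $\P_L(\tau H)$. Its action is
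\[
\A_H(q,\tau):=\A_{\tau H}(x)=-\int_{\D^2_+}\bar x^*\om-\tau H(q).
\]
Chords of period $0$ have action $0$. The functions $H$ and $H+c$ have the same chords, and $\A_{H+c}=\A_H-c\tau$. A chord is \emph{$N$-quantized} if $\tau>0$ and $\A_H(q,\tau)\in\frac1{2N}\Z$.

\subsection{Lifting quantized chords}
The next proposition is the direction of \cite[Proposition 5.15]{AF} that we need. We include its proof.

\begin{Prop}\label{prop:lift}
Let $H>0$ and fix a Bohr-Sommerfeld pair of power $N$. Every $N$-quantized chord lifts, after reversing time, to a Reeb chord of $(\Sigma,\alpha_H,\L)$ of the same period. Different chords have different lifts.
\end{Prop}

\begin{proof}
Let $R$ generate the circle action on $\widetilde\Sigma$, so that $\alpha(R)=1$, and let $X_H^h$ be the horizontal lift of $X_H$. The vector field
\[
Y:=X_H^h-NH\,R
\]
satisfies $\alpha(Y)=-NH$, $\iota_Yd\alpha=N\,dH$, and $dH(Y)=0$. By Cartan's formula it preserves $\alpha$, and therefore also $\frac1{NH}\alpha$. This last form takes the value $-1$ on $Y$, so its Reeb vector field is $-Y$.

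Given a chord $(q,\tau)$, lift $\bar x$ to a map $\sigma:\D^2_+\to\widetilde\Sigma$ which sends the diameter to $\widetilde\L$. The flow line $\gamma:[0,\tau]\to\widetilde\Sigma$ of $Y$ starting at $\sigma(1)$ covers the chord. Hence $\gamma(\tau t)$ is obtained from $\sigma(e^{\pi it})$ by a rotation through an angle $\theta(t)\in\R$, with $\theta(0)=0$. Since $\alpha$ vanishes on $\widetilde\L$, Stokes' theorem gives
\begin{equation}\label{eqn:angle}
-N\tau H(q)=\int\gamma^*\alpha=\theta(1)+N\int_{\D^2_+}\bar x^*\om,\qquad\text{that is,}\qquad\theta(1)=N\A_H(q,\tau).
\end{equation}
For a quantized chord $\theta(1)\in\frac12\Z$. As $\sigma(-1)\in\widetilde\L$, this means $\gamma(\tau)\in\widetilde\L$. So $\gamma$, run backwards, descends to a Reeb chord in $\Sigma$. We recover $(q,\tau)$ from its end point and its period.
\end{proof}

\section{The parity argument}\label{sec:parity}

Let $\CC(H)\subset L\times[0,1]$ be the set of chords of period at most $1$.

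\begin{Prop}\label{prop:parity}
Assume that all chords in $\P_L(H)$ are nondegenerate. Let $a<b<0$ be two numbers which are not values of $\A_H$ on $\CC(H)$. Then the number of chords in $\P_L(H)$ with action in $(a,b)$ is even.
\end{Prop}

\begin{proof}
Consider
\[
F:L\times[0,1]\to M,\quad F(q,\tau):=\phi_H^\tau(q),\qquad\text{and}\qquad Z:=\{z\in\CC(H): a<\A_H(z)<b\}.
\]
By Lemma \ref{lemma:continuity} and the choice of $a$ and $b$, the set $Z$ is open and closed in the compact set $F^{-1}(L)$. Its complement in $F^{-1}(L)$ contains $L\times\{0\}$, because $b<0$. We can therefore choose an open set $U\subset L\times(0,1]$ containing $Z$ such that $\overline U\cap F^{-1}(L)=Z$.

By the transversality theorem \cite[Chapter 2, \S3]{GP} there are maps $F'$, arbitrarily $C^1$-close to $F$, such that $F'$ and its restriction to the boundary are transverse to $L$. If $F'$ is close enough, it maps the compact set $\overline U\setminus U$ to $M\setminus L$. Then $Z':=U\cap F'^{-1}(L)$ is a compact manifold of dimension $(n+1)-n=1$, with boundary $Z'\cap\{\tau=1\}$. By nondegeneracy, and again for $F'$ close enough, this boundary has as many points as $Z\cap\{\tau=1\}$. A compact 1-manifold has an even number of boundary points.
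\end{proof}

\begin{proof}[Proof of the estimate \eqref{eqn:main}]
We abbreviate $\delta=\delta(H)$ and $G=H+c$. For $x\in\P_L(G)=\P_L(H)$ put $A_x:=\A_G(x)=\A_H(x)-c\leq-1$, and consider the open intervals
\[
I_x^-:=\big(A_x-\tfrac\delta2,\,A_x\big),\qquad I_x^+:=\big(A_x,\,A_x+\tfrac\delta2\big).
\]
As $x$ varies, all these intervals are pairwise disjoint. They contain neither $0$ nor the action of a chord of period $1$.

At least one of $I_x^-$ and $I_x^+$ lies entirely in $\A_G(\CC(G))$. Otherwise we could pick $a\in I_x^-$ and $b\in I_x^+$ outside this set. Then $x$ would be the only element of $\P_L(G)$ with action in $(a,b)$, contradicting Proposition \ref{prop:parity}.

An open interval of length $\frac\delta2$ contains at least $\lceil N\delta\rceil-1$ points of $\frac1{2N}\Z$. Altogether we have found $(\lceil N\delta\rceil-1)\,\#\P_L(H)$ different points of $\frac1{2N}\Z$, each of which is the action of a chord of $G$ with period in $(0,1)$. Proposition \ref{prop:lift} turns these chords into different elements of $\mathcal R^1_\L(G)$. Finally, $N\delta>1$ gives $\lceil N\delta\rceil-1\geq1$.
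\end{proof}

\begin{Rmk}\label{rmk:period}
Each chord $z=(q,\tau)$ found above has action within $\frac\delta2$ of some $A_x$. Writing $C=C(H)$, we get
\[
C(1-\tau)\leq c(1-\tau)\leq C-\tfrac12-\A_H(z).
\]
Hence $z$ lies in the compact set $\{\A_{H+C}\leq-\frac12\}\subset\CC(H)$, which contains no chord of period $0$. So the periods have a positive lower bound independent of $N$ and $c$. Since $\A_H$ is bounded on $\CC(H)$, they even tend to $1$ as $c\to\infty$.
\end{Rmk}

\section{The refined statement}\label{sec:refined}

In this section $L$ is connected and all coefficients are in $\Z/2$.

\subsection{The hypotheses}
For a nondegenerate chord $x$ we set
\[
\mu(x):=\Mas^L(x)+\tfrac n2\in\Z,\qquad\nu(x):=\mu(x)+\lceil2N\A(x)\rceil .
\]
Here $\Mas^L$ is the index of \cite{RS}, normalized as in \cite{AF}, so that $\mu$ is the Morse index of $H|_L$ when $H$ is $C^2$-small.

The definitions in \cite[Section 5]{AF} use the index $\Mas^{L^N}(x)$ of $x$ as a chord in the zero section of $E$. The flow on $E$ is the fiberwise linear extension of the flow of $Y$, and the Lagrangian $L^N$ is the real line bundle spanned by $\widetilde\L$. Along the zero section the linearized flow is the direct sum of the linearized flow on $M$ and the rotation by $\theta(t)$ from \eqref{eqn:angle}. For a chord which is not quantized, additivity of the index gives\footnote{In \cite[Proposition 4.15]{AF} the formula is printed with $N$ in place of $2N$. A real line returns to itself after half a turn, in agreement with the degeneracy condition in \cite[Lemma 4.14]{AF}. Wiggliness and magnitude are defined through the index itself, so \eqref{eqn:index} is the formula to use.}
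\begin{equation}\label{eqn:index}
\Mas^{L^N}(x)=\Mas^L(x)+\lfloor2N\A(x)\rfloor+\tfrac12=\nu(x)-\tfrac{n+1}2 .
\end{equation}
In these terms, the assumptions of Theorem A$'$ include the following, and we use nothing else.
\begin{itemize}
\item[(H1)] (\emph{Non-resonance.}) The chords in $\P_L(H)$ are nondegenerate and not $N$-quantized. All $N$-quantized chords are nondegenerate.
\item[(H2)] (\emph{$N\geq\mathcal W(H)$.}) If $x,y\in\P_L(H)$ have different actions, then $|\nu(x)-\nu(y)|\geq2$.
\item[(H3)] (\emph{Hugeness.}) $H>0$, and $N'\A_H(x)<-\mu(x)$ for all $x\in\P_L(H)$ and all integers $N'\geq N$.
\end{itemize}
Letting $N'\to\infty$ in (H3) gives $\A_H(x)\leq0$, and equality is excluded by (H1). Taking $N'=N$ and $N'=2N$, we obtain
\begin{equation}\label{eqn:huge}
\A_H(x)<0,\qquad\nu(x)\leq-\mu(x),\qquad\nu(x)\leq0\qquad\text{for all }x\in\P_L(H).
\end{equation}
We call $\epsilon>0$ \emph{admissible} if all chords of period $\epsilon$ are nondegenerate, are not quantized, and satisfy $0\leq\nu\leq n$. By the definition of the magnitude, $\tau_0:=1/\mathfrak m(H,N)$ is the supremum of the admissible numbers, where $\sup\emptyset=0$.

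\subsection{Floer homology of the base}
We use the following standard facts, see \cite{Fl1,Fl2,Lec,KS}. A function $K\in C^\infty([0,1]\times M)$ is nondegenerate if all its chords in $\P_L(K)$ are. Such functions are dense.
\begin{itemize}
\item[(F1)] For nondegenerate $K$ the set $\P_L(K)$ is the basis of a complex whose differential raises $\mu$ by one and strictly lowers the action. Its homology in degree $j$ is $\mathrm H^j(L)$. We write $\HF^a_j(K)$ for the homology of the subcomplex spanned by the chords of action less than $a$.
\item[(F2)] For $\eta>\max(K-K')$ there are continuation maps $\HF^a_j(K)\to\HF^{a+\eta}_j(K')$. They commute with the maps induced by inclusions and are isomorphisms for $a=\infty$. Going from $K$ to $K'$ and back gives the map induced by inclusion.
\item[(F3)] Multiplication by a class in $\mathrm H^1(L)$ is induced by a chain map which strictly lowers the action.
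\end{itemize}
We also use the normal form of a filtered complex \cite{Bar}. The set $\P_L(K)$ splits into \emph{pairs} $(x,y)$, with $\mu(y)=\mu(x)-1$ and $\A_K(x)<\A_K(y)$, and \emph{single} chords. As a filtered complex, Floer's complex is isomorphic to the one in which $\partial y=x$ for each pair and $\partial$ vanishes on the other generators. There are $b_j(L)$ single chords of index $j$. A \emph{birth} is a single chord or the first member of a pair. Thus $\dim\HF^a_j(K)$ counts the births of index $j$ and action less than $a$ which have no partner of action less than $a$.

For a negative number $a\in\frac1{2N}\Z$ we set
\[
d(a):=-2-2Na,\qquad\beta_a(K):=\sum_{j\leq d(a)}\dim\HF_j^a(K).
\]
Let $m_a(\tau)$ be the number of chords of $H$ with period $\tau$, action $a$, and index $\mu\leq d(a)$. For a chord of action $a$ the last condition says $\nu\leq-2$.

\begin{Lemma}\label{lemma:jump}
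For each $\tau\geq0$ there is an open neighborhood $\U_\tau$ of $\tau H$ in $C^\infty([0,1]\times M)$ such that $\beta_a(K)\leq\beta_a(K')+m_a(\tau)$ for all nondegenerate $K,K'\in\U_\tau$.
\end{Lemma}

\begin{proof}
By (H1) the chords of $\tau H$ with action $a$ are isolated. By compactness there is $\eta>0$ such that no other chord of $\tau H$ has action in $I=[a-\eta,a+\eta]$. Using Lemma \ref{lemma:continuity}, choose $\U_\tau$ so small that each $K\in\U_\tau$ satisfies $|K-\tau H|<\frac\eta2$ and has exactly $m_a(\tau)$ chords with action in $I$ and index at most $d(a)$.

By (F2) the map $\HF^{a-\eta}(K)\to\HF^{a+\eta}(K)$ factors through $\HF^a(K')$. Its total rank in degrees at most $d(a)$ is therefore at most $\beta_a(K')$. A birth counted by $\beta_a(K)$ contributes to this rank unless it or its partner has action in $I$. Both have index at most $d(a)$, so there are at most $m_a(\tau)$ exceptions.
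\end{proof}

\subsection{Proof of Theorem A$'$}
We apply the normal form to $H$. There are $\frac12\big(\#\P_L(H)+\sum_jb_j(L)\big)$ births, and $\sum_jb_j(L)\geq2$. Let $B$ be the set of all births except the single chord of index $0$. Then $\#B\geq\frac12\#\P_L(H)$. For $x\in B$ put $a(x):=\frac1{2N}\lceil2N\A_H(x)\rceil$. By (H1) we have $a(x)>\A_H(x)$.

\medskip\noindent\underline{Step 1}:\quad Each $x\in B$ satisfies $\nu(x)\leq-2$ and $a(x)<0$, and is counted by $\beta_{a(x)}(H)$.

\smallskip
If $x$ is single and $\mu(x)\geq2$, this follows from \eqref{eqn:huge}. In the remaining cases there is $y\in\P_L(H)$ with
\[
\mu(y)=\mu(x)-1,\qquad\A_H(y)>\A_H(x).
\]
Indeed, if $x$ belongs to a pair, we take its partner. If $x$ is single of index $1$, every cycle representing its class contains a chord of action at least $\A_H(x)$. This class is a multiple of $1\in\mathrm H^0(L)$, so (F3) provides $y$.

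It follows that $\nu(y)\geq\nu(x)-1$, which (H2) improves to $\nu(y)\geq\nu(x)+2$. Together with \eqref{eqn:huge} this gives $\nu(x)\leq-2$ and $a(x)<\A_H(y)<0$. Step 1 is proved, and it implies
\begin{equation}\label{eqn:lower}
\sum_{a\in\frac1{2N}\Z\,\cap\,(a_{\min},0)}\beta_a(H)\;\geq\;\#B\;\geq\;\tfrac12\#\P_L(H).
\end{equation}

\medskip\noindent\underline{Step 2}:\quad We have $\tau_0<1$ and $a_{\max}+\max H\geq0$.

\smallskip
Let $x\in B$ be the single chord of index $n$. Suppose that $\epsilon$ is admissible and $(1-\epsilon)\max H<\frac1{2N}$. By (F2), $\epsilon H$ has a chord of index $n$ and action less than $a(x)+\frac1{2N}$. This chord has $\nu\leq\nu(x)+1\leq-1$, a contradiction. Hence $\tau_0<1$.

Similarly, by (F2) every nondegenerate $K$ has a chord of action at most $a_{\max}+\max(H-K)$. As $K\to0$ all actions of $K$ tend to $0$, which gives the second claim.

\medskip\noindent\underline{Step 3}:\quad For every negative $a\in\frac1{2N}\Z$ we have $\beta_a(H)\leq\sum_{\tau_0<\tau<1}m_a(\tau)$.

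\smallskip
We first show that $m_a(\tau_0)=0$ and that $\beta_a(K_0)=0$ for some nondegenerate $K_0\in\U_{\tau_0}$. If $\tau_0=0$, this holds because functions near $0$ have no chord of action at most $a$. Otherwise let $K_0=\epsilon H$, with $\epsilon$ admissible and close to $\tau_0$. A chord counted by $m_a(\tau_0)$ would continue to a chord of $K_0$ with $\nu\leq-1$. A chord of $K_0$ contributing to $\beta_a(K_0)$ would have $\nu\leq-2$. Admissibility excludes both.

Since $[\tau_0,1]$ is connected, it contains distinct points $t_0=\tau_0,t_1,\dots,t_k=1$ with $\U_{t_{i-1}}\cap\U_{t_i}\neq\emptyset$ for $1\leq i\leq k$. Choose a nondegenerate $K_i$ in each of these intersections, and put $K_{k+1}=H$. Lemma \ref{lemma:jump} gives $\beta_a(K_{i+1})\leq\beta_a(K_i)+m_a(t_i)$ for $0\leq i\leq k$. We add these inequalities and note that $m_a(1)=0$ by (H1). This proves Step 3.

\medskip
Summing Step 3 over $a\in\frac1{2N}\Z\cap(a_{\min},0)$ and using \eqref{eqn:lower}, we find at least $\frac12\#\P_L(H)$ quantized chords with period in $(\tau_0,1)$ and action in $(a_{\min},0)$. \qed

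\appendix
\section{Genericity of simple functions}\label{app:generic}

Only Sard's theorem in finite dimensions and Baire's theorem are needed. Generic nondegeneracy for autonomous functions is not new, compare \cite[Appendix A]{AF} and Abouzaid-Seidel \cite[Section 8]{AS}. The argument below also separates the actions.

For $q\in M$ and $T>0$ let $W\subset T_{\phi_H^T(q)}M$ be the linear space of all vectors
\[
\xi_h:=\partial_s\big|_{s=0}\,\phi^T_{H+sh}(q),\qquad h\in C^\infty(M).
\]

\begin{Lemma}\label{lemma:rank}
If $\phi_H^T(q)\neq q$, then $\dim W=2n$. If $q$ lies on a non-constant periodic orbit of minimal period $T$, then $\dim W\geq2n-1$.
\end{Lemma}

\begin{proof}
For $v\in T_qM$ put $v(t):=D\phi_H^t(q)v$. Variation of constants gives $\xi_h=\int_0^TD\phi_H^{T-t}X_h(\phi_H^t(q))\,dt$. Since the flow is symplectic,
\begin{equation}\label{eqn:variation}
\om\big(\xi_h,v(T)\big)=\int_0^Tdh\big(v(t)\big)\,dt .
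\end{equation}

Let $\phi^T_H(q)\neq q$ and $v\neq0$. For $h=df(X_H)$ the integral equals $df(v(T))-df(v)$, which is nonzero for a suitable function $f$. So the $\om$-orthogonal complement of $W$ is zero.

In the periodic case let $v\notin\R X_H(q)$. Around $\phi_H^{T/2}(q)$ choose a flow box with coordinates $y_1,\dots,y_{2n}$, in which $X_H=\partial/\partial y_1$ and which meets the orbit only in the $y_1$-axis. In this box $v(t)$ is constant, and its $i$-th component is nonzero for some $i\geq2$. For $h=\chi y_i$, with a bump function $\chi\geq0$ centered on the orbit, \eqref{eqn:variation} is nonzero. So the $\om$-orthogonal complement of $W$ has dimension at most one.
\end{proof}

\begin{Prop}
If $n\geq2$, the simple functions are open and dense in $C^\infty(M)$.
\end{Prop}

\begin{proof}
Openness follows from Lemma \ref{lemma:continuity} with $I=\R$. We prove density in two steps.

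\medskip\noindent\underline{Step 1}:\quad For a dense set of $H$, the map $\phi^1_H|_L$ has no fixed point and is transverse to $L$.

\smallskip
If $H$ fails this, there is $q\in L$ such that the pair $(H,q)$ is of one of the following types. Near such a pair we define a map $\Phi$ with values in $\R^r$, using local coordinates on $M$.
\begin{enumerate}
\item $dH(q)=0$. We take $\Phi(H,q)=dH(q)$, so $r=2n$.
\item $q$ lies on a non-constant orbit of minimal period $\frac1m$, for a given $m\in\N$. We let $\Phi(H,q)$ consist of $r=2n-1$ components of $\phi_H^{1/m}(q)-q$, chosen so that $W$ projects onto them.
\item $\phi^1_H(q)\in L\setminus\{q\}$, and transversality fails at $q$. We take $\Phi(H,q)=\rho(\phi^1_H(q))$, where $\rho$ is a submersion to $\R^n$ with local zero set $L$, so $r=n$.
\end{enumerate}
In each case every nearby pair $(H,q)$ of the same type gives a zero $q$ of $\Phi(H,\cdot)$ which is also a critical point. In cases (1) and (2) this is because $r>\dim L$; here we use $n\geq2$.

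Moreover, there are functions $h_1,\dots,h_r$ such that $s\mapsto\Phi(H+\sum s_ih_i,q)$ has invertible differential at $s=0$. This is clear in case (1) and follows from Lemma \ref{lemma:rank} in the other cases. It remains true for all pairs in an open neighborhood $\U\times V$ of the given one. By the parametric form of Sard's theorem \cite[Chapter 2, \S3]{GP}, for each $H\in\U$ and almost all small $s$, zero is a regular value of $\Phi(H+\sum s_ih_i,\cdot)$ on $V$. Let $V'\subset V$ be a compact neighborhood of the given point $q$. Then the functions $H\in\U$ for which $\Phi(H,\cdot)$ has a critical zero in $V'$ form a relatively closed, nowhere dense set.

The space $C^\infty(M)\times L$ is second countable and there are countably many types. So countably many of the neighborhoods $\U\times V'$ cover the pairs of each type, and the functions $H$ occurring in such pairs form a meager set. Baire's theorem completes Step 1.

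\medskip\noindent\underline{Step 2}:\quad Every $H$ as in Step 1 is a limit of simple functions.

\smallskip
Let $x_1,\dots,x_k$ be the elements of $\P_L(H)$. The points $x_i(0)$ are distinct and $x_i(0)\neq x_i(1)$. Hence the linear forms $f\mapsto f(x_i(0))-f(x_i(1))$ on $C^\infty(M)$ are pairwise different. Choose $f$ on which they take pairwise different values, and put $h=df(X_H)$.

By Lemma \ref{lemma:continuity}, for small $s$ the set $\P_L(H+sh)$ consists of nondegenerate chords $x_i^s$ which continue the $x_i$. Since $x_i$ is a critical point of $\A_H$,
\[
\frac d{ds}\Big|_{s=0}\A_{H+sh}(x_i^s)=-\int_0^1h(x_i(t))\,dt=f(x_i(0))-f(x_i(1)).
\]
These derivatives are pairwise different. Therefore $H+sh$ is simple for all small $s\neq0$.
\end{proof}

\end{document}
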